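\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title[Self-Expanders with Prescribed Cylindrical Ends]{Self-Expanders to Inverse Curvature Flows with Prescribed Cylindrical Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the self-expanders with finitely many cylindrical ends for a class of inverse curvature flows which contains the inverse mean curvature flow.

We first prove that a properly embedded self-expander whose asymptotic directions lie on one line is rotationally symmetric, whatever the shape of its ends. We then prove that a self-expander with $k$ cylindrical ends is an embedded $k$-punctured sphere, determined by the directions and radii of its ends. Finally, for concave curvature functions, we show that every $k\geq1$, every choice of distinct directions and every choice of radii occurs. This extends results of Chow, Chow and Fong, who considered one end or two co-axial ends.
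\end{abstract}

\section{Introduction}

This article is about hypersurfaces $\Sigma^n\subset\R^{n+1}$, $n\geq2$, which move by dilations under the \emph{inverse $\rho$-flow}
\begin{equation}\label{eq:flow}
\left(\frac{\partial F}{\partial t}\right)^\perp=\frac{1}{\rho}\,\nu .
\end{equation}
Our signs are such that a sphere has positive principal curvatures with respect to its outward normal $\nu$. Throughout, $\Gamma\subset\R^n$ is an open symmetric cone, and $\rho:\Gamma\to(0,\infty)$ is a symmetric $C^1$ function of the principal curvatures, homogeneous of degree $1$, with $\partial\rho/\partial\lambda_i>0$ for all $i$. Where they are defined, we write
\[
\hat\rho(\xi):=\rho(1,\dots,1,\xi),\qquad c:=\hat\rho(0).
\]
Each result below uses one of the following conditions.
\begin{itemize}
\item[(M)] If $\lambda\neq\lambda'$ are points of $\Gamma$ with non-increasing entries, and $\lambda_i\leq\lambda_i'$ for all $i$, then $\rho(\lambda)<\rho(\lambda')$.
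\item[(C)] $\Gamma$ is convex and contains the positive cone and the point $(1,\dots,1,0)$. The function $\rho$ is smooth and concave, and extends continuously by $0$ to $\partial\Gamma$.
\item[(R)] For some $\alpha>0$ we have $(1,\dots,1,\xi)\in\Gamma$ for all $\xi\in(-\alpha,1]$, and $\hat\rho(\xi)\to0$ as $\xi\to-\alpha$.
\end{itemize}
Condition (M) is automatic if $\Gamma$, or just $\Gamma\cap\{\lambda_1\geq\dots\geq\lambda_n\}$, is convex. Condition (C) describes the class of flows studied by Gerhardt \cite{G} and Urbas \cite{U}, with the added requirement that cylinders can move. All three conditions hold for:
\begin{itemize}
\item $\rho=H$, which gives the inverse mean curvature flow;
\item $\rho=\sigma_j^{1/j}$ on the G\aa rding cone $\Gamma_j$, for $1\leq j\leq n-1$;
\item $\rho=(\sigma_j/\sigma_i)^{1/(j-i)}$ on $\Gamma_j$, for $1\leq i<j\leq n-1$.
\end{itemize}

A \emph{self-expander} is a connected immersed $C^2$ hypersurface without boundary, whose principal curvatures lie in $\Gamma$, and which satisfies
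\begin{equation}\label{eq:expander}
\frac1\rho=\mu\ip{F}{\nu}
\end{equation}
for a constant $\mu>0$. In that case $e^{\mu t}F$ solves \eqref{eq:flow}. If $(1,\dots,1,0)\in\Gamma$, then round cylinders about lines through the origin are examples, with $\mu=1/c$.

Compact self-expanders are round spheres. This is due to Drugan, Lee and Wheeler \cite{DLW} for $\rho=H$ and to Chow, Chow and Fong \cite{CCF} in general; see also Kwong, Lee and Pyo \cite{KLP} and Risa and Sinestrari \cite{RS}. Non-compact examples have been obtained from ordinary differential equations. For $\rho=H$, Huisken and Ilmanen \cite{HI} found rotationally symmetric ones, including one with a single cylindrical end (we follow the accounts in \cite{DLW,DFL}). The \emph{infinite bottles} of \cite{DLW} join two co-axial cylinders. Later work on symmetric examples includes that of Hui \cite{Hui}, Hsu \cite{Hsu}, and Kim and Pyo \cite{KP}. Drugan, Fong and Lee \cite{DFL} proved, again for $\rho=H$, that one cylindrical end, or two co-axial ones, force rotational symmetry.

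The closest work to ours is \cite{CCF}. It extends the symmetry theorem of \cite{DFL} to general $\rho$, for ends which converge to cylinders in a weighted $C^2$ sense. It also constructs bottles, for unspecified radii, when (R) holds and $\hat\rho'$ is bounded. These papers do not treat three or more ends, or two ends which are not co-axial. To our knowledge no such self-expander was known, even for the inverse mean curvature flow of surfaces in $\R^3$.

We show that they exist in every configuration, and we determine all of them. An \emph{asymptotic direction} of $\Sigma$ is a limit of $F/|F|$ along a sequence with $|F|\to\infty$. By a \emph{cylindrical end} we mean a graph over a half-cylinder whose height tends to zero, with no condition on derivatives (Definition \ref{def:ends}).

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold for the inverse $\rho$-flow \eqref{eq:flow}.
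\begin{enumerate}
\item Assume \textup{(M)}, and let $p\in\Sp^n$. A properly embedded self-expander whose asymptotic directions are contained in $\{p,-p\}$ is rotationally symmetric about the line $\R p$ (see Theorem \ref{thm:symmetry}).
\item Assume \textup{(M)} and $(1,\dots,1,0)\in\Gamma$. Let $\Sigma$ be a self-expander with $k\geq1$ cylindrical ends, of directions $p_1,\dots,p_k$ and radii $r_1,\dots,r_k$. Then the $p_i$ are distinct, all the axes pass through the origin, and $\Sigma$ is an embedded radial graph over $\Sp^n\setminus\{p_1,\dots,p_k\}$. No other self-expander has ends with the same directions and radii (see Theorem \ref{thm:unique}).
\item Assume \textup{(C)}. For any $k\geq1$, any distinct $p_1,\dots,p_k\in\Sp^n$ and any $r_1,\dots,r_k>0$, there is a smooth, complete, embedded self-expander with exactly $k$ ends, which are cylindrical with these directions and radii. The ends converge to their cylinders exponentially fast, together with all derivatives (see Theorem \ref{thm:existence}).
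\item Assume \textup{(R)}. For any $r_1,r_2>0$, there is a complete rotationally symmetric self-expander with two opposite cylindrical ends of radii $r_1$ and $r_2$ (see Theorem \ref{thm:bottle}).
\end{enumerate}
\end{theorem}

Under (C), parts (2) and (3) give a complete classification. The map
\[
\Sigma\longmapsto\{r_1p_1,\dots,r_kp_k\}
\]
is a bijection from the self-expanders with $k$ cylindrical ends onto the sets of $k$ non-zero vectors, no two of which are positive multiples of each other. So these self-expanders depend on exactly $k(n+1)$ parameters. They are not rotationally symmetric unless the $p_i$ lie on one line.

Parts (1) and (2) contain the two rigidity statements of \cite{CCF} whenever (M) holds. Condition (M) is not assumed in \cite{CCF}, but it holds in all the examples listed there, with the cones for $\sigma_j$ read as G\aa rding cones. Part (4) contains the existence statement of \cite{CCF}. It prescribes the radii, and it drops the bound on $\hat\rho'$, which fails for $\sigma_j^{1/j}$ with $j\geq2$. Concavity is used only in part (3).

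\section{Preliminaries}

We write $h_{ij}=-\ip{\partial_i\partial_jF}{\nu}$, $s=\ip{F}{\nu}$ and $\one=(1,\dots,1)$. Equation \eqref{eq:expander} then reads $s\rho=1/\mu$. In particular $s>0$, and the radial projection $F/|F|:\Sigma\to\Sp^n$ is a local diffeomorphism.

We also view $\rho$ as a function of symmetric matrices with eigenvalues in $\Gamma$. This function is $C^1$ and has positive definite derivative. Under (C) it is smooth and concave; see \cite{CNS}. Under (C) we also have
\begin{equation}\label{eq:cone}
\Gamma+[0,\infty)^n\subset\Gamma,\qquad 0<\rho(\lambda)\leq\frac{\rho(\one)}{n}\sum_i\lambda_i\quad\text{on }\Gamma .
\end{equation}
The upper bound is given by the tangent plane of $\rho$ at $\one$.

Let $Y$ be a hypersurface with unit normal $N$, second fundamental form $b$ and Levi-Civita connection $\nabla$. Write its position vector as $Y=T+s_0N$ with $T$ tangential, and assume $s_0>0$.

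\begin{lemma}\label{lem:formula}
For a function $f$ on $Y$, put
\[
\mathbf n=(1+\ip{T}{\nabla f})N-s_0\nabla f,\qquad G_{ij}=\ip{Y_i+f_iY}{Y_j+f_jY}.
\]
On the hypersurface $F=e^fY$, the products $s\lambda_1,\dots,s\lambda_n$ are the eigenvalues of
\begin{equation}\label{eq:A}
\frac{s_0}{|\mathbf n|^{2}}\,G^{-1/2}\Big((1+\ip{T}{\nabla f})\,b+s_0\,df\otimes df-s_0\nabla^2f\Big)G^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $F_i=e^f(Y_i+f_iY)$, $\ip{\mathbf n}{Y}=s_0$ and $\ip{\mathbf n}{Y_i}=-s_0f_i$. Hence $\nu=\mathbf n/|\mathbf n|$ and $s=e^fs_0/|\mathbf n|$, and the induced metric is $e^{2f}G$. The formula follows on pairing
\[
\nabla_i\nabla_jF=e^f\big(-b_{ij}N+f_iY_j+f_jY_i+(\nabla_i\nabla_jf+f_if_j)Y\big)
\]
with $-\nu$.
\end{proof}

When $Y=\Sp^n$, we call $\{e^{u(x)}x\}$ the \emph{radial graph} of $u$. In an orthonormal frame, \eqref{eq:A} becomes
\begin{equation}\label{eq:Asphere}
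\cA[u]=\frac{I-G^{-1/2}(\nabla^2u)G^{-1/2}}{1+|\nabla u|^2},\qquad G=I+du\otimes du .
\end{equation}
We say that $u$ is \emph{admissible} at a point if the eigenvalues of $\cA[u]$ lie in $\Gamma$ there, and we then put $\cP[u]=\rho(\cA[u])=s\rho$. The self-expander equation is $\cP[u]=1/\mu$. The operator $\cP$ commutes with $O(n+1)$, and it is unchanged when a constant is added to $u$.

\begin{lemma}\label{lem:max}
Assume \textup{(M)}.
\begin{itemize}
\item[(a)] If $u-w$ has a local maximum at a point where both functions are admissible, then $\cP[u]\geq\cP[w]$ there. Under \textup{(C)} it suffices that $w$ be admissible.
\item[(b)] If $\cP[u]=\cP[w]=1/\mu$ on a connected open set and $u-w$ attains its supremum, then $u-w$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
At a local maximum we have $\nabla u=\nabla w$ and $\cA[u]\geq\cA[w]$. The ordered eigenvalues obey the same inequality, so (a) follows from (M) and \eqref{eq:cone}.

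In (b), condition (M) forces the eigenvalues to agree at any maximum point. There $\cA[u]-\cA[w]$ is non-negative and trace-free, so $\nabla^2u=\nabla^2w$. Near this point $tu+(1-t)w$ is therefore admissible for all $t\in[0,1]$. Integrating in $t$, we see that $u-w$ solves a linear elliptic equation with continuous coefficients and no term of order zero. By Hopf's maximum principle the set of maximum points is open. It is also closed.
\end{proof}

Part (a) remains true if $w$ is $C^1$ and is smooth up to a hypersurface through the point from each side, with $\cP[w]$ computed from either side. Indeed, an inequality between quadratic forms which holds on a half-space holds everywhere.

For $p\in\Sp^n$ and a positive function $r(z)$, consider the hypersurface of revolution $r(z)\omega+zp$, where $\omega\in\Sp^n\cap p^\perp$. It has $s=(r-zr')(1+r'^2)^{-1/2}$, and
\begin{equation}\label{eq:rot}
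s\rho=\frac{r-zr'}{r(1+r'^2)}\,\hat\rho(\xi),\qquad \xi=-\frac{rr''}{1+r'^2}.
\end{equation}
If $\theta$ is the distance from $p$ on $\Sp^n$, the cylinder $r\equiv r_0$ is the radial graph of $\log(r_0/\sin\theta)$.

\section{Rotational Symmetry of Embedded Self-Expanders}

Our first result is proved by Aleksandrov reflection. This method was brought to expanding flows by Chow and Gulliver \cite{CG}. It was applied to compact solutions in \cite{RS}, and to non-compact flows in hyperbolic space in \cite{BEM}. Here we reflect across great spheres which narrowly miss an asymptotic direction.

\begin{theorem}\label{thm:symmetry}
Assume \textup{(M)}. If the asymptotic directions of a properly embedded self-expander $\Sigma$ are contained in $\{p,-p\}$, then $\Sigma$ is invariant under all orthogonal maps fixing $p$.
\end{theorem}

\begin{lemma}\label{lem:graph}
A properly embedded self-expander with a finite set $P$ of asymptotic directions is the radial graph of a function $u$ on $\Sp^n\setminus P$, and $u\to+\infty$ at each point of $P$.
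\end{lemma}

\begin{proof}
The complement of $\Sigma$ has two components, and $\nu$ points into the same one along all of $\Sigma$. Since $s>0$, a ray from the origin enters that component at each of its intersections with $\Sigma$. So it meets $\Sigma$ at most once, and $\Sigma$ is a radial graph over an open set $U$. As $\Sigma$ is closed and misses the origin, $u\to+\infty$ at $\partial U$. Hence $\partial U=P$. Since $\Sp^n\setminus P$ is connected, it equals $U$.
\end{proof}

\begin{lemma}\label{lem:osc}
Assume \textup{(M)}. Let $\cP[u]=1/\mu$ on $\Sp^n\setminus\{\pm p\}$, with $u\to+\infty$ at $p$. Let $O(\theta)$ be the oscillation of $u$ on the sphere of points at distance $\theta$ from $p$. Then $O$ is non-decreasing on $(0,\pi)$.
\end{lemma}

\begin{proof}
Fix $0<\theta_1<\theta_2<\pi$ and distinct points $x,y$ at distance $\theta_1$ from $p$. For small $t>0$ put
\[
e_t=\cos t\,\frac{x-y}{|x-y|}+\sin t\;p,
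\]
and let $S_t$ be the reflection across $e_t^\perp$. The points $p$ and $S_tp$ are at distance $2t$. Let $D$ be the open cap of radius $\theta_2$ about $p$, and set
\[
D_t=\big(D\cap S_tD\cap\{\ip{\cdot}{e_t}>0\}\big)\setminus\{p\},\qquad w=u\circ S_t-u .
\]
Since $\ip{S_tp}{e_t}<0$, the function $u\circ S_t$ is regular on $\overline{D_t}$. Thus $w\to-\infty$ at $p$. On $e_t^\perp$ we have $w=0$. Any other boundary point of $D_t$ lies within $2t$ of $\partial D$, and so does its image under $S_t$. At such points $w\leq O(\theta_2)+o(1)$, uniformly as $t\to0$.

By Lemma \ref{lem:max}(b), the same bound holds in $D_t$. For small $t$ we have $x\in D_t$, and $S_tx\to y$. Hence $u(y)-u(x)\leq O(\theta_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
Let $u$ and $P$ be as in Lemma \ref{lem:graph}. If $P$ is empty, let $S$ be any reflection. Then $u\circ S-u$ is constant by Lemma \ref{lem:max}(b), and it vanishes on the mirror of $S$. So $u$ is constant.

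If $P$ is one point, say $p$, then $O$ is non-decreasing and tends to $0$ as $\theta\to\pi$. So $O\equiv0$.

If $P=\{p,-p\}$, then Lemma \ref{lem:osc} applies at both poles, and $O$ equals a constant $O_0$. Suppose $O_0>0$. Choose $x,y$ equidistant from $p$ with $u(y)-u(x)=O_0$, and let $S$ be the reflection which exchanges them. It fixes $\pm p$, so $u\circ S-u\leq O_0$ on $\Sp^n\setminus P$, with equality at $x$. By Lemma \ref{lem:max}(b), $u\circ S-u\equiv O_0$. This is false on the mirror of $S$.
\end{proof}

A compact immersed self-expander covers $\Sp^n$ by radial projection, so it is embedded. The case $P=\emptyset$ therefore shows that it is a round sphere.

\section{Uniqueness of Asymptotically Cylindrical Self-Expanders}

\begin{definition}[Cylindrical Ends]\label{def:ends}
An immersed hypersurface has \emph{$k$ cylindrical ends} if it is the union of a compact set and $k$ disjoint closed subsets $E_1,\dots,E_k$, where $E_i$ is parametrized by
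\[
F(\omega,z)=a_i+r(\omega,z)\,\omega+zp_i,\qquad \omega\in\Sp^n\cap p_i^\perp,\quad z\geq z_0 .
\]
Here $p_i\in\Sp^n$, $a_i\in p_i^\perp$, and $r$ is a positive $C^2$ function which tends uniformly to a constant $r_i>0$ as $z\to\infty$. We call $p_i$ the \emph{direction} and $r_i$ the \emph{radius} of $E_i$.
\end{definition}

The directions are not required to be distinct, and the axes $a_i+\R p_i$ are not required to meet.

\begin{theorem}\label{thm:unique}
Assume \textup{(M)} and $(1,\dots,1,0)\in\Gamma$, and let $\Sigma$ be a self-expander with $k\geq1$ cylindrical ends.
\begin{itemize}
\item[(a)] We have $\mu=1/c$ and $a_i=0$ for all $i$. The $p_i$ are distinct, and $\Sigma$ is embedded as the radial graph of a function $u$ on $\Sp^n\setminus\{p_1,\dots,p_k\}$.
\item[(b)] Let $\tilde\Sigma$ be a self-expander with finitely many cylindrical ends and graph function $\tilde u$. Suppose that for each $i$ it has an end of direction $p_i$ and radius at least $r_i$. Then $u\leq\tilde u$.
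\end{itemize}
In particular, $\Sigma$ is determined by the set $\{r_1p_1,\dots,r_kp_k\}$, and it is invariant under every orthogonal map which preserves this set.
\end{theorem}

\begin{proof}
Fix an end $E_i$, and let $\nu'$ be its unit normal pointing away from the axis. With $\nabla$ the gradient in $\omega$,
\begin{equation}\label{eq:support}
\ip{F}{\nu'}=\frac{r+\ip{a_i}{\omega-\nabla r/r}-z\,\partial_zr}{\sqrt{1+|\nabla r|^2/r^2+(\partial_zr)^2}} .
\end{equation}
Fix $\omega_0$, and put $\chi_Z=|\omega-\omega_0|^2+(z/Z-1)^2$. Choose $\varepsilon_Z>0$ tending to $0$ as $Z\to\infty$, so slowly that the oscillation of $r$ on $\{z\geq Z/2\}$ is $o(\varepsilon_Z)$. Let $x_Z^\pm$ be a maximum point of $\pm r-\varepsilon_Z\chi_Z$ on $\{Z/2\leq z\leq2Z\}$. Then $\chi_Z(x_Z^\pm)\to0$. So these are interior points for large $Z$, and along them $\omega\to\omega_0$, $\nabla r\to0$ and $z\partial_zr\to0$. By \eqref{eq:support},
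\[
\ip{F}{\nu'}(x_Z^\pm)\to r_i+\ip{a_i}{\omega_0}.
\]
This limit is positive for some $\omega_0$. Since $s>0$ on the connected set $E_i$, we get $\nu'=\nu$.

At $x_Z^+$ the end is touched from outside, and at $x_Z^-$ from inside, by the graph of a function of the form $\mathrm{const}\pm\varepsilon_Z\chi_Z$. The principal curvatures of these graphs tend to $r_i^{-1}(1,\dots,1,0)\in\Gamma$. By (M),
\[
\liminf_{Z\to\infty}\rho(x_Z^+)\geq c/r_i\geq\limsup_{Z\to\infty}\rho(x_Z^-).
\]
Since $\rho=1/(\mu s)$, it follows that $1/\mu=c\,(1+\ip{a_i}{\omega_0}/r_i)$ for every $\omega_0$. Hence $a_i=0$ and $\mu=1/c$.

Now \eqref{eq:support} gives $r-z\partial_zr>0$. So for each $\omega$, the quotient $r/z$ decreases strictly to $0$ for large $z$. This quotient is $\tan\theta_i$, where $\theta_i$ is the distance from $p_i$ to $F/|F|$. Therefore radial projection maps the far part of $E_i$ homeomorphically onto a punctured neighbourhood of $p_i$.

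Add one point to $\Sigma$ for each end. The radial projection extends to a local homeomorphism from the resulting compact connected manifold to $\Sp^n$. This map is a covering, hence a homeomorphism because $n\geq2$. This proves (a). Moreover $e^u\sin\theta_i=r$ on the end, so
\begin{equation}\label{eq:pole}
u-\log(r_i/\sin\theta_i)\to0\quad\text{at }p_i .
\end{equation}

For (b), note that $u$ and $\tilde u$ solve the same equation on the domain of $\tilde u$. By \eqref{eq:pole}, $u-\tilde u$ has a limit in $[-\infty,0]$ at each puncture. If its supremum were positive, it would be attained. Then $u-\tilde u$ would be a positive constant by Lemma \ref{lem:max}(b), which contradicts these limits. The last assertions follow by applying (b) in both directions.
\end{proof}

\section{Existence of Self-Expanders with Prescribed Ends}

\begin{theorem}\label{thm:existence}
Assume \textup{(C)}. Let $P=\{p_1,\dots,p_k\}\subset\Sp^n$ consist of $k\geq1$ distinct points, and let $r_1,\dots,r_k>0$. Then there is a smooth, properly embedded self-expander with $k$ cylindrical ends, of directions $p_i$ and radii $r_i$. On the $i$-th end, $r(\omega,z)-r_i$ and all its derivatives decay exponentially in $z$.
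\end{theorem}

Condition (C) is in force throughout this section. Let $\theta_i$ denote the distance from $p_i$, and fix $\theta_0\in(0,\pi/2)$ such that the caps $\{\theta_i\leq\theta_0\}$ are disjoint. Fix a smooth function $\phi$ on $\Sp^n\setminus P$ with
\[
\phi=\log(r_i/\sin\theta_i)\quad\text{on }\{0<\theta_i\leq\theta_0\}.
\]

\subsection{Outline of the proof}
We look for a solution of $\cP[u]=c$ with $u-\phi\to0$ at $P$. We first construct barriers which approach the prescribed cylinders exponentially fast. Next we solve modified equations on the whole sphere. They combine two standard devices: a penalty near $P$, and a small term of order zero elsewhere which we send to $0$. Their solutions are closed hypersurfaces with $k$ long fingers.

The main issue is to estimate these solutions uniformly, since \eqref{eq:expander} is not uniformly elliptic a priori. The barriers force each finger to be very close to a cylinder on distant cross-sections. There we apply Savin's small perturbation theorem \cite{Sa}, which turns $C^0$ closeness to a smooth solution into derivative bounds (compare its use in \cite{Sh}). The maximum principle then carries these bounds to the compact region between the cross-sections.

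\subsection{Barriers}

\begin{lemma}\label{lem:lower}
There are $\theta_*\in(0,\theta_0)$ and smooth admissible functions $\underline u_i\leq\phi$ on $\{0<\theta_i<\theta_*\}$ such that $\cP[\underline u_i]\leq c$ and $\underline u_i\to-\infty$ as $\theta_i\to\theta_*$. For some $C,\beta>0$, we have $\underline u_i\geq\phi-Ce^{-\beta\cot\theta_i}$ near $p_i$.
\end{lemma}

\begin{proof}
Rotate about $\R p_i$ the curve
\[
r(z)=\frac{2r_i}{\sqrt\pi}\int_0^{\varepsilon z/r_i}e^{-t^2}\,dt,\qquad z>0 .
\]
It is strictly concave and increases from $0$ to $r_i$. Hence $y:=zr'/r\in(0,1)$. Since $r''=-2\varepsilon^2zr'/r_i^2$, the quantity $\xi$ in \eqref{eq:rot} satisfies $0<\xi\leq2\varepsilon^2y$. By concavity, $\hat\rho(\xi)\leq c(1+B\xi)$ with $B=\hat\rho'(0)/c$. If $2B\varepsilon^2\leq1$, then \eqref{eq:rot} gives
\[
s\rho\leq c\,(1-y)(1+2B\varepsilon^2y)\leq c .
\]
The hypersurface is a radial graph over $\{0<\theta_i<\theta_*\}$, where $\tan\theta_*=2\varepsilon/\sqrt\pi$, and $\theta_*<\theta_0$ for small $\varepsilon$. It tends to the origin as $\theta_i\to\theta_*$. Its graph function satisfies $\underline u_i-\phi=\log(r/r_i)$ at the point where $z=r\cot\theta_i$. This gives the remaining claims.
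\end{proof}

\begin{lemma}\label{lem:upper}
There is a $C^1$ function $\overline u\geq\phi$ on $\Sp^n\setminus P$ which is smooth up to finitely many disjoint spheres $\{\theta_i=\mathrm{const}\}$ from each side, is admissible, and satisfies $\cP[\overline u]\geq c$. For some $C,\beta>0$, we have $\overline u\leq\phi+Ce^{-\beta\cot\theta_i}$ near $p_i$.
\end{lemma}

\begin{proof}
We join a large sphere to each cylinder by a cone and a neck. Fix $\alpha>0$ with $(1,\dots,1,-\alpha)\in\Gamma$. By concavity,
\begin{equation}\label{eq:chord}
\hat\rho(\xi)\geq c\,(1+\xi/\alpha)\quad\text{for }-\alpha\leq\xi\leq0 .
\end{equation}
Put $q_0=\cot\theta_0$ and $r_i^*=r_ie^{q_0/\alpha}$. For $R>0$, define $z_i$ by $r_i^*\sin\theta_0+z_i\cos\theta_0=R$. Take $R$ so large that $z_i\geq(2+q_0)r_i^*$ for all $i$, and $\log R\geq\phi$ outside the caps $\{\theta_i<\theta_0\}$. Outside these caps set $\overline u=\log R$. There $\cP[\overline u]=\rho(\one)>c$.

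Over the $i$-th cap we rotate the following curve about $\R p_i$. It begins with the segment from $(r,z)=(R\sin\theta_0,R\cos\theta_0)$ to $(r_i^*,z_i)$. This segment is tangent to the sphere and has $r'=-q_0$. Along it $\xi=0$ and $z/r\geq q_0$, so
\[
s\rho=c\,\frac{1+q_0z/r}{1+q_0^2}\geq c .
\]
For $z\geq z_i$ the curve is the solution of
\[
r'=-q,\qquad q:=\alpha\log(r/r_i),\qquad r(z_i)=r_i^* .
\]
The two pieces meet in a $C^1$ way. Since $q'=-\alpha q/r$, the function $q$ decreases exponentially from $q_0$ to $0$, and $r$ decreases to $r_i$. On this piece $\xi=-\alpha y$, where $y=q/(1+q^2)\in(0,\frac12]$. By \eqref{eq:chord},
\[
\hat\rho(\xi)\geq c(1-y)\geq\frac{c}{1+2y}=c\,\frac{1+q^2}{(1+q)^2}.
\]
As $z/r\geq2+q_0\geq2+q$, we obtain
\[
s\rho\geq c\,\frac{1+qz/r}{(1+q)^2}\geq c .
\]
The whole curve has $r-zr'>0$, so it generates a radial graph over $\{0<\theta_i\leq\theta_0\}$. There $\overline u-\phi=\log(r/r_i)>0$, with $z=r\cot\theta_i$. This gives the remaining claims.
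\end{proof}

\subsection{The approximating equation}
For smooth functions $\Lambda>0$ and $\psi$, consider
\begin{equation}\label{eq:approx}
\cP[u]=c\,e^{\Lambda(\psi-u)} .
\end{equation}
The gradient estimate below differentiates along rotations, as in \cite{DFL,CCF}. The curvature estimate uses the quotient of the largest curvature by the support function, which is a classical test function for star-shaped hypersurfaces; compare \cite{G,U}.

\begin{lemma}\label{lem:apriori}
Let $U$ be $\Sp^n$ or a smooth domain in $\Sp^n$, and let $u\in C^\infty(\overline U)$ be an admissible solution of \eqref{eq:approx}.
\begin{itemize}
\item[(a)] At an interior maximum point of $|\nabla u|$, we have
\[
|\nabla u|\leq|\nabla\psi|+|\nabla\log\Lambda|\,|\psi-u| .
\]
\item[(b)] Suppose that $\|u\|_{C^1(\overline U)}$, $\|\Lambda\|_{C^2(\overline U)}$, $\|\psi\|_{C^2(\overline U)}$ and $\sup_{\partial U}|\nabla^2u|$ are at most $K$. Then $|\nabla^2u|\leq C$ on $U$, and the eigenvalues of $\cA[u]$ lie in a compact subset of $\Gamma$. The constant and the subset depend only on $K$ and $\rho$.
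\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x$ be the maximum point, and assume $\nabla u(x)\neq0$. Let $V$ be the Killing field of the rotation in the plane spanned by $x$ and $\nabla u(x)$, normalized so that $V(x)=\nabla u/|\nabla u|$. Then $|V|\leq1$, so $Vu$ has a maximum at $x$. The linearization of $\cP$ at $u$ has the form $\mathcal L=-a^{ij}\nabla_i\nabla_j+b^i\nabla_i$ with $(a^{ij})>0$. By rotation invariance, $V(\cP[u])=\mathcal L(Vu)\geq0$ at $x$. Differentiating the right side of \eqref{eq:approx} gives
\[
0\leq(\psi-u)V\Lambda+\Lambda\,(V\psi-|\nabla u|).
\]

(b) We work on the radial graph, and now $\nabla$ denotes its connection. The equation is $s\rho=e^{\eta(F)}$, where
\[
\eta(X)=\log c+\Lambda(X/|X|)\big(\psi(X/|X|)-\log|X|\big).
\]
Along the graph, $|F|$, $s^{\pm1}$, $\eta$, $D\eta$ and $D^2\eta$ are bounded in terms of $K$.

Let $\lambda_1$ be the largest principal curvature, which is positive by \eqref{eq:cone}. Suppose that $\lambda_1/s$ attains its maximum at an interior point. Choose an orthonormal frame which diagonalizes $h$ there, with $h_{11}=\lambda_1$, and extend it by parallel transport along geodesics from that point. Then $\log h_{11}-\log s$ has a local maximum, so
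\begin{equation}\label{eq:crit}
\nabla h_{11}/\lambda_1=\nabla s/s .
\end{equation}
Write $\rho_i=\partial\rho/\partial\lambda_i$, $\Box=\sum\rho_i\nabla_i\nabla_i$ and $\mathcal N=\sum\rho_i\lambda_i^2$. The Gauss and Codazzi equations give
\begin{align*}
\nabla_i\nabla_is&=\ip{F}{\nabla h_{ii}}+\lambda_i-s\lambda_i^2,\\
\nabla_i\nabla_ih_{11}&=\nabla_1\nabla_1h_{ii}+\lambda_i\lambda_1^2-\lambda_1\lambda_i^2 .
\end{align*}
By homogeneity and concavity of $\rho$,
\[
\Box s=\ip{F}{\nabla\rho}+\rho-\mathcal Ns,\qquad
\Box h_{11}\geq\nabla_1\nabla_1\rho+\rho\lambda_1^2-\mathcal N\lambda_1 .
\]
In $\Box(\log h_{11}-\log s)$ the squared gradients cancel by \eqref{eq:crit}, and the terms containing $\mathcal N$ cancel as well. Dividing by $\rho$, we get
\begin{equation}\label{eq:box}
0\geq\frac{\nabla_1\nabla_1\rho}{\rho\lambda_1}+\lambda_1-\frac{\ip{F}{\nabla\log\rho}+1}{s}.
\end{equation}
From $\log\rho=\eta-\log s$ and \eqref{eq:crit},
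\[
\frac{\nabla_1\nabla_1\rho}{\rho}\geq\nabla_1\nabla_1\eta-\frac{\nabla_1\nabla_1s}{s}
=\nabla_1\nabla_1\eta-\frac{\lambda_1\ip{F}{\nabla s}}{s^2}-\frac{\lambda_1}{s}+\lambda_1^2 .
\]
Insert this in \eqref{eq:box}, together with $\nabla\log\rho=\nabla\eta-\nabla s/s$. The terms containing $\nabla s$ cancel, and
\[
0\geq2\lambda_1+\frac{\nabla_1\nabla_1\eta}{\lambda_1}-\frac{2+\ip{F}{\nabla\eta}}{s}.
\]
Since $\nabla_1\nabla_1\eta=D^2\eta(e_1,e_1)-\lambda_1\ip{D\eta}{\nu}\geq-C(1+\lambda_1)$, this bounds $\lambda_1$ at the maximum point. If the maximum is attained on the boundary, it is bounded by hypothesis. So $\lambda_1\leq C$ everywhere.

All principal curvatures are then bounded, because their sum is positive. By \eqref{eq:Asphere}, so is the Hessian of $u$. Finally, $\cP[u]$ has a positive lower bound and $\rho$ vanishes on $\partial\Gamma$. This gives the compact subset.
\end{proof}

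In the situation of (b), equation \eqref{eq:approx} is uniformly elliptic at $u$, and it is concave in $\nabla^2u$. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} then bound all derivatives of $u$ on compact subsets of $U$, in terms of $K$ and the derivatives of $\Lambda$ and $\psi$. No positive lower bound for $\Lambda$ enters these estimates.

\begin{lemma}\label{lem:closed}
For all $\Lambda,\psi\in C^\infty(\Sp^n)$ with $\Lambda>0$, equation \eqref{eq:approx} has a smooth admissible solution on $\Sp^n$.
\end{lemma}

\begin{proof}
We use the continuity method with $\Lambda_t=t\Lambda+1-t$ and $\psi_t=t\psi$, for $t\in[0,1]$. At $t=0$ the constant $\log(c/\rho(\one))$ is a solution. The linearized operator $\mathcal L+\Lambda_t\cP[u]$ is invertible, since its coefficient of order zero is positive. This gives openness.

At a maximum of $u$ we have $\cP[u]\geq\rho(\one)>c$, so $u<\psi_t$ there. At a minimum we have $\cP[u]\leq\rho(\one)$, so $\Lambda_t(\psi_t-u)\leq\log(\rho(\one)/c)$ there. Hence $u$ is bounded independently of $t$. Lemma \ref{lem:apriori} and the paragraph after it give closedness.
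\end{proof}

We now choose the data. For each positive integer $j$, let $\Theta_j$ be a smooth non-decreasing function with $\Theta_j(t)\leq t$, which equals $t$ for $t\leq j$ and is constant for $t\geq j+1$. The functions
\[
\phi_j=\Theta_j\circ\phi,\qquad w_{ij}=\Theta_j\circ\underline u_i
\]
extend smoothly across $P$ and $p_i$ respectively, and $w_{ij}\leq\phi_j\leq\phi$. Choose $C_j$ such that, for all $i$, we have $\cP[w_{ij}]\leq C_j$ at every admissible point of the compact set $\{\underline u_i\geq j\}\cup\{p_i\}$. Then choose a smooth function $\Lambda_j>0$ on $\Sp^n$ with
\[
\Lambda_j=1/j\ \text{ on }\{\phi\leq j-1\},\qquad c\,e^{\Lambda_j/j}>C_j\ \text{ on }\{\phi\geq j\}\cup P .
\]
Let $u_j$ be the solution given by Lemma \ref{lem:closed} for $\Lambda=\Lambda_j$ and $\psi=\phi_j$.

\begin{lemma}\label{lem:trap}
We have $u_j\leq\overline u$ on $\Sp^n\setminus P$, and $u_j\geq w_{ij}-1/j$ on $\{\theta_i<\theta_*\}$.
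\end{lemma}

\begin{proof}
The function $u_j-\overline u$ tends to $-\infty$ at $P$, so it attains its maximum. At a positive maximum we would have $u_j>\phi_j$, and hence $\cP[u_j]<c\leq\cP[\overline u]$. This contradicts Lemma \ref{lem:max}(a).

The function $w_{ij}-u_j$ tends to $-\infty$ as $\theta_i\to\theta_*$. Suppose that its maximum exceeds $1/j$, and let $x$ be a maximum point. Then $\phi_j-u_j>1/j$ at $x$. By Lemma \ref{lem:max}(a), $w_{ij}$ is admissible at $x$, and there
\[
\cP[w_{ij}]\geq\cP[u_j]>c\,e^{\Lambda_j/j}.
\]
If $\underline u_i(x)<j$, then $w_{ij}=\underline u_i$ near $x$, and this contradicts $\cP[\underline u_i]\leq c$. Otherwise $x\in\{\phi\geq j\}\cup P$, and it contradicts the choice of $\Lambda_j$.
\end{proof}

\subsection{Estimates on the ends}
We use Savin's theorem in the following form; see also its statement in \cite[Section 1]{Fan}.

\begin{theorem}[Savin \cite{Sa}]\label{thm:savin}
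Let $\Phi(M,q,t,y)$ be a continuous function of a symmetric matrix $M$, of $q\in\R^n$, $t\in\R$ and $y\in B_1\subset\R^n$. Suppose that $\Phi$ is non-decreasing in $M$ and that $\Phi(0,0,0,y)=0$. Suppose also that on $\{|M|,|q|,|t|\leq\delta\}$ the $C^2$ norm of $\Phi$ is at most $K$, and $K^{-1}I\leq\partial\Phi/\partial M\leq KI$. Then there are $c_1,C>0$, depending only on $n,\delta,K$, such that every $C^2$ solution of $\Phi(D^2v,Dv,v,y)=0$ in $B_1$ with $\sup|v|\leq c_1$ satisfies $\|v\|_{C^{2,1/2}(B_{1/2})}\leq C$.
\end{theorem}

Near $p_i$, we identify $x\in\Sp^n$ with the point $Y=x/\sin\theta_i=\omega+zp_i$ of the unit cylinder, so that $z=\cot\theta_i$. Put $f_j=u_j-\phi$. The radial graph of $u_j$ is then $r_ie^{f_j}Y$.

\begin{lemma}\label{lem:ends}
There are constants $Z_0$, $\beta>0$ and $C_0',C_1',\dots$ with the following property. For each $Z\geq Z_0$, all sufficiently large $j$ and all $m\geq0$, the covariant derivatives of $f_j$ on the cylinder satisfy
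\[
|\nabla^mf_j|\leq C_m'Z^m\big(e^{-\beta Z}+1/j\big)\quad\text{on }\{z=Z\}.
\]
\end{lemma}

\begin{proof}
Take $Z$ large, and then $j$ so large that $\phi\leq j-1$ on $\{|z-Z|\leq1\}$. On this set, Lemmas \ref{lem:lower}, \ref{lem:upper} and \ref{lem:trap} give
\begin{equation}\label{eq:C0}
|f_j|\leq Ce^{-\beta Z}+1/j,
\end{equation}
and $f=f_j$ solves $\rho(A)=c\,e^{-f/j}$. Here $A$ is the matrix \eqref{eq:A} for the unit cylinder, where $s_0=1$ and $T=zp_i$.

The coefficient $T$ has size $Z$, so we work at the scale $\varepsilon=1/Z$. Let $\omega(\cdot)$ be a normal coordinate chart of the unit sphere of $p_i^\perp$, centred at an arbitrary point. For $y=(y',y_n)\in B_1$ define
\[
v(y)=\varepsilon^{-2}f\big(\omega(\varepsilon y'),\,Z+\varepsilon y_n\big).
\]
In the unscaled coordinates we have $f_l=\varepsilon v_l$, and the quantities in Lemma \ref{lem:formula} are
\begin{gather*}
\ip{T}{\nabla f}=(1+\varepsilon^2y_n)v_n,\qquad f_lY=v_l\big(\varepsilon\omega+(1+\varepsilon^2y_n)p_i\big),\\
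\nabla_l\nabla_mf=v_{lm}-\varepsilon\,\Gamma^a_{lm}(\varepsilon y')\,v_a ,
\end{gather*}
where $\Gamma^a_{lm}$ are the Christoffel symbols. So $A=A_\varepsilon(D^2v,Dv,y)$, and for $\varepsilon>0$ this expression is defined for all values of $D^2v$ and $Dv$. It is affine and strictly decreasing in $D^2v$.

At $\varepsilon=0$ we have $|\mathbf n|=|1+v_n|$, and the vectors $Y_l+v_lp_i$ are independent as long as $v_n\neq-1$. Hence for $|Dv|\leq\frac14$ and small $\varepsilon$, the map $A_\varepsilon$ is smooth in all variables up to and including $\varepsilon=0$, and is strictly decreasing in $D^2v$ there too. The eigenvalues of $A_\varepsilon(0,0,y)$ are $(1,\dots,1,0)\in\Gamma$.

Extend $\rho$ by zero outside $\Gamma$. By (C) and \eqref{eq:cone}, the extension is continuous and non-decreasing. Therefore
\[
\Phi(M,q,t,y)=c\,e^{-\varepsilon^2t/j}-\rho\big(A_\varepsilon(M,q,y)\big)
\]
satisfies the hypotheses of Theorem \ref{thm:savin}, with $\delta$ and $K$ independent of $j$ and of small $\varepsilon$. All higher derivatives of $\Phi$ are also uniformly bounded near $(0,0,0,y)$.

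By \eqref{eq:C0}, $\sup|v|\leq Z^2(Ce^{-\beta Z}+1/j)$. This is as small as we wish if $Z\geq Z_0$ and $j$ is large depending on $Z$. Theorem \ref{thm:savin} then bounds $v$ in $C^{2,1/2}(B_{1/2})$. By interpolation, we may assume that $|D^2v|,|Dv|,|v|\leq\delta$ on $B_{1/2}$. Since $0$ is also a solution, $v$ solves a homogeneous linear uniformly elliptic equation with H\"older coefficients. Schauder estimates and bootstrapping give $\|v\|_{C^m(B_{1/4})}\leq C_m'\sup|v|$ for all $m$. Scaling back proves the lemma.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
For $Z\geq Z_0$, let $U_Z$ be the connected domain obtained from $\Sp^n$ by removing the closed caps about the $p_i$ on which $\cot\theta_i\geq Z$. For large $j$ we have
\[
\cP[u_j]=c\,e^{(\phi-u_j)/j}\quad\text{on }\overline{U_Z}.
\]
By Lemma \ref{lem:ends}, the functions $u_j$ and their first two derivatives are bounded on $\partial U_Z$, independently of $j$. Since $\Lambda_j$ is constant on $U_Z$, Lemma \ref{lem:apriori}(a) gives
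\[
\sup_{U_Z}|\nabla u_j|\leq\max\Big\{\sup_{\partial U_Z}|\nabla u_j|,\ \sup_{U_Z}|\nabla\phi|\Big\}.
\]
So $u_j$ is bounded in $C^1(\overline{U_Z})$. By Lemma \ref{lem:apriori}(b) and the paragraph after it, all derivatives of $u_j$ are bounded on compact subsets of $U_Z$. The eigenvalues of $\cA[u_j]$ stay in a fixed compact subset of $\Gamma$.

Let $Z\to\infty$ and take a diagonal subsequence. It converges in $C^\infty_{\mathrm{loc}}(\Sp^n\setminus P)$ to an admissible function $u$ with $\cP[u]=c$. The radial graph of $u$ is a self-expander with $\mu=1/c$. By Lemma \ref{lem:ends}, the function $f=u-\phi$ satisfies
\[
|\nabla^mf|\leq C_m'z^me^{-\beta z}\quad\text{for }z\geq Z_0
\]
near each $p_i$. In particular $u\to+\infty$ at $P$, so the graph is properly embedded, and hence complete.

Near $p_i$ the graph is $r_ie^f(\omega+zp_i)$. The height $\zeta=r_ie^fz$ satisfies $\partial_z\zeta\to r_i$, so $(\omega,\zeta)$ are coordinates for large $z$. In these coordinates the distance $r_ie^f$ from the axis converges to $r_i$ exponentially fast, with all derivatives.
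\end{proof}

\section{Infinite Bottles with Prescribed Radii}

For two opposite ends, concavity is not needed. We refine the ODE analysis of \cite{DLW} and \cite[Section 6]{CCF}. The bound $\xi<1$ below, and the idea of comparing $\arctan r'$ with $\log r$, are taken from \cite{CCF}.

\begin{theorem}\label{thm:bottle}
Assume \textup{(R)}, and let $r_1,r_2>0$. Then there is a monotone function $r:\R\to(0,\infty)$, with limits $r_1$ at $-\infty$ and $r_2$ at $+\infty$, whose hypersurface of revolution is a self-expander. The function $r$ approaches its limits exponentially fast, together with its first two derivatives.
\end{theorem}

\begin{proof}
Put $b_1=\hat\rho(1)/c>1$ and $\Xi(b)=\hat\rho^{-1}(cb)$. Since $\Gamma$ is open, $\Xi$ is a $C^1$ function with positive derivative on some interval $(0,b_2)$ with $b_2>b_1$. It satisfies $\Xi(1)=0$ and $\Xi(b_1)=1$, and it is bounded on $(0,b_1]$. Hence there is $\gamma>0$ such that
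\begin{equation}\label{eq:Xi}
\gamma|b-1|\leq|\Xi(b)|\leq\gamma^{-1}|b-1|\quad\text{on }(0,b_1].
\end{equation}
This automatic inequality replaces the bound on $\hat\rho'$ in \cite{CCF}. Set
\[
Q=\frac{rr'+z}{r-zr'},\qquad b=\frac{r(1+r'^2)}{r-zr'}=1+r'Q .
\]
By \eqref{eq:rot}, the equation $s\rho=c$ becomes
\begin{equation}\label{eq:ODE}
r''=-\frac{1+r'^2}{r}\,\xi,\qquad\xi=\Xi(b),
\end{equation}
in the region where $r>0$, $r-zr'>0$ and $b<b_2$. Logarithmic differentiation gives
\begin{equation}\label{eq:b}
b'=\frac br\big(r'(1-\xi)-\xi Q\big).
\end{equation}
For $\tau\in[0,\pi/2)$, take the maximal solution with $r=\cos\tau$ and $r'=\tan\tau$ at $z_0=-\sin\tau$. It has $b(z_0)=1$. For $\tau=0$ it is $r\equiv1$.

Let $\tau>0$. Constants solve \eqref{eq:ODE}, so $r'>0$ everywhere by uniqueness. By \eqref{eq:b}, $b'>0$ wherever $b=1$. Hence $b-1$, $Q$, $\xi$ and $-r''$ all have the sign of $z-z_0$, and $0<r'\leq\tan\tau$. At a point with $b=b_1$, \eqref{eq:b} would give $b'=-bQ/r<0$. So $b<b_1$ throughout. By \eqref{eq:Xi} and \eqref{eq:ODE},
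\begin{equation}\label{eq:arctan}
|(\arctan r')'|\geq\gamma\,|Q|\,(\log r)' .
\end{equation}

For $z<z_0$, the function $\arctan Q=\arctan r'+\arctan(z/r)$ is negative and increasing. So $|Q|$ has a positive lower bound to the left of any point $z_1<z_0$. Integrating \eqref{eq:arctan}, we see that $r$ has a positive lower bound. On bounded sets of $z$, the functions $r$ and $r'$ are bounded, and $r-zr'\geq r/b_1$. Also $b\geq r/(r-zr')$ stays away from $0$ there. Therefore the solution exists on all of $\R$.

For $z\leq-1$ we have $|Q|\geq|Q(-1)|$. For $z\geq1$ we have $Q\geq z/r\geq(1+2\tan\tau)^{-1}$. Thus $|Q|\geq q(\tau)$ for $|z|\geq1$, where $q$ is positive and continuous on $[0,\pi/2)$. By \eqref{eq:arctan}, the limits $r_\pm(\tau)=r(\pm\infty)$ are finite and positive, and
\begin{equation}\label{eq:tail}
|\log r_\pm(\tau)-\log r(\pm Z)|\leq\frac{r'(\pm Z)}{\gamma\,q(\tau)}\quad\text{for }Z\geq1 .
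\end{equation}
On each tail $r'$ is monotone and integrable, so $zr'\to0$ and $Q/z\to1/r_\pm$. By \eqref{eq:Xi} and \eqref{eq:ODE}, $|r''|$ is then comparable to $|z|r'$ for large $|z|$. This gives the asserted decay.

Fix $\tau$, and choose $Z$ so that the right side of \eqref{eq:tail} is small. It remains small for nearby parameters, because $r(\pm Z)$ and $r'(\pm Z)$ depend continuously on $\tau$. Hence $r_\pm$ are continuous on $[0,\pi/2)$.

At $\tau=0$ the ratio $r_+/r_-$ equals $1$. In general $r_-\leq\cos\tau$. Also $r_+\geq r(0)\geq1$, since $r^2+z^2$ equals $1$ at $z_0$ and increases for $z>z_0$. So $r_+/r_-$ takes every value in $[1,\infty)$. A dilation, followed if necessary by the reflection $z\mapsto-z$, completes the proof.
\end{proof}

Theorems \ref{thm:symmetry}, \ref{thm:unique}, \ref{thm:existence} and \ref{thm:bottle} together prove Theorem \ref{thm:main}.

\end{document}
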